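\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\tx}{\widetilde\xi}
\newcommand{\z}{\mathbf{z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}

\title{Values of Brownian non-intersection probabilities:\\ The half-plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lawler, Schramm and Werner found the exponents $\tx(w_1,\dots,w_k)$ that govern the probability that $k$ packs of Brownian paths in a half-plane avoid one another. Here the probability itself is computed. For packs of excursions with arbitrary nested endpoints, all $k\ge2$ and all real $w_1,\dots,w_k>0$, it is a finite sum of explicit contour integrals of dimension at most $3(k-1)$. The constant in front of the power law is then evaluated. For example, two excursions whose endpoints have a small cross-ratio $\chi$ are disjoint with probability
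$$\frac{70\,\Gamma(2/3)^2}{27\,\Gamma(1/3)}\,\chi^{4/3}\bigl(1+O(\chi)\bigr).$$
The integrals give local martingales for $SLE(8/3,\rho)$ which are bounded when one weight is large. The general case follows by analytic continuation.
\end{abstract}

\section{Introduction}

This paper replaces the main theorem of Lawler, Schramm and Werner \cite{LSW3} on half-plane intersection exponents by an exact formula for the underlying probabilities.

We begin with the quantity to be computed. Fix $k\ge2$ and real points
$$x_1<\dots<x_k<y_k<\dots<y_1 .$$
For positive integers $w_1,\dots,w_k$, let the $j$-th pack be the union of $w_j$ Brownian excursions from $x_j$ to $y_j$ in the upper half-plane $\HH$, all excursions being independent. Let $p=p(x,y)$ be the probability that the $k$ packs are pairwise disjoint.

Like the exponents \cite{LW1}, $p$ has a natural extension to all real weights $w_j>0$, which is described in Section~\ref{snot}. If all $w_j\ge5/8$, it is the probability that $k$ independent conformal restriction samples are disjoint. If $k=3$ and $w_2=1$, it is the two-sided moment $\E[P_1^{w_1}P_3^{w_3}]$, where $P_j$ is the conditional probability, given the middle excursion, that an excursion from $x_j$ to $y_j$ avoids it.

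Set
$$h(q):=\frac{q(q+1)}6,\qquad u_j:=\frac{\sqrt{24w_j+1}-1}2,$$
so that $h(u_j)=h(-1-u_j)=w_j$. Theorem 1.1 of \cite{LSW3}, which completed \cite{LSW1}, says that $\tx(w_1,\dots,w_k)=h(u_1+\dots+u_k)$. In the language of excursions (see \cite{LW2,W}), this means that if the $y_j$ are fixed and the $x_j$ are at mutual distances of order $\epsilon$, then
\begin{equation}\label{old}
p=\epsilon^{\,\tx-\sum w_j+o(1)},\qquad \tx-\sum_j w_j=\sum_{i<j}\frac{u_iu_j}3 .
\end{equation}
The term $\sum w_j$ is subtracted because excursions are already conditioned to stay in $\HH$.

Several refinements are known. Estimates up to constants for Brownian non-intersection probabilities appear in \cite{L,LSWs}. Werner \cite{W} expressed as a Bessel moment the probability that an $SLE(\kappa,\rho)$, run for a fixed time, avoids a restriction sample issued from its force point. Formulas for $p$ itself are available in cases involving the weight $5/8$, for which the pack is an $SLE_{8/3}$ curve and $p$ satisfies a second order differential equation. When $k=2$ and one weight is $5/8$, $p$ is hypergeometric \cite{KL,Wu}. When all weights are $5/8$, it is a normalized multiple $SLE$ partition function; see \cite{D,FLPW} for integral formulas for such functions. Liouville quantum gravity has given exact formulas for two related quantities: derivative moments of $SLE(\kappa,\rho)$ with three marked points \cite{AHS}, and the disconnection probability of one Brownian excursion in an annulus \cite{CFSX}. We know of no earlier formula for $p$, or for the constant in \eqref{old}, even for two single Brownian excursions.

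The formula is of Coulomb gas type. For a configuration $\z$ of distinct points $z_a$ carrying real \emph{charges} $q_a$, write
$$\Pi=\Pi(\z):=\prod_{a<b}(z_a-z_b)^{q_aq_b/3}.$$
Put the charge $u_j$ at $x_j$ and the charge $-1-u_j$ at $y_j$. For each $j<k$, choose $r_j\in(y_{j+1},y_j)$ and add a \emph{cluster} of total charge $1$. It is either a \emph{pair}, with charges $-1,2$ at $r_j,\zeta$, or a \emph{triple}, with charges $-3,2,2$ at $s,\zeta,\zeta'$.

A \emph{$j$-loop} is a smooth counterclockwise Jordan curve, symmetric about $\R$, which crosses $\R$ once in $(x_j,x_{j+1})$ and once in $(y_{j+1},y_j)$. Choose $j$-loops $L_j^-,L_j^0,L_j^+$ whose right crossing points are respectively less than, equal to and greater than $r_j$. Loops with different indices $j$ are required to be disjoint. Let $L_j(s)$ be $L_j^+$ if $s<r_j$ and $L_j^-$ if $s>r_j$. For a function $\Psi$ of the $j$-th cluster, define
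\begin{equation}\label{S}
\begin{aligned}
\cS_j\Psi:={}&-\frac1{\tau_0}\oint_{L_j^0}\Psi(r_j,\zeta)\,\frac{d\zeta}{2\pi i}\\
&-\frac1{4\tau_0}\int_{y_{j+1}}^{y_j}ds\oint_{L_j(s)}\oint_{L_j(s)}
\Psi(s,\zeta,\zeta')\,\frac{d\zeta}{2\pi i}\,\frac{d\zeta'}{2\pi i},
\end{aligned}
\end{equation}
where $\tau_0:=\Gamma(1/3)/\Gamma(2/3)^2$. Call a pair \emph{symmetric} if $\zeta\in(x_j,x_{j+1})$, and a triple \emph{symmetric} if $\zeta'=\overline\zeta\notin\R$. The phase of $\Pi$ is fixed by continuity and by requiring $\Pi>0$ when all clusters are symmetric. Section~\ref{sscr} shows that this is consistent. The only unbounded factors of $\Pi$ are the $(\zeta-r_j)^{-2/3}$, so all the integrals converge absolutely.

\begin{theorem}\label{main}
For all $k\ge2$, all $w_1,\dots,w_k>0$ and all $x_1<\dots<x_k<y_k<\dots<y_1$,
\begin{equation}\label{formula}
p=\prod_{j=1}^k(y_j-x_j)^{2w_j}\;\cS_1\cdots\cS_{k-1}\,\Pi .
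\end{equation}
\end{theorem}

For $i<j$ and $u>0$, set
$$\chi_{ij}:=\frac{(x_j-x_i)(y_i-y_j)}{(y_j-x_i)(y_i-x_j)},\qquad
\Lambda(u):=\frac{\Gamma(1/3)\,\Gamma\bigl((2u+1)/2\bigr)}{\Gamma(1/2)\,\Gamma\bigl((2u+1)/3\bigr)} .$$

\begin{theorem}\label{asym}
Fix $k\ge2$, the weights $w_j>0$, the points $y_j$ and a point $x_0<y_k$. As $x_1,\dots,x_k\to x_0$,
$$p=\frac{\Lambda(u_1+\dots+u_k)}{\Lambda(u_1)\cdots\Lambda(u_k)}\,
\Bigl(\prod_{i<j}\chi_{ij}^{u_iu_j/3}\Bigr)\bigl(1+O(x_k-x_1)\bigr).$$
\end{theorem}

Theorem~\ref{asym} contains \eqref{old}, and the gaps between the $x_j$ need not be comparable. Formula \eqref{hyp} below shows that the error term cannot be improved in general. Both theorems concern the half-plane. We obtain no analogue for the plane exponents $\xi$.

Let us compare the method with that of \cite{LSW3}. There, a principal eigenvalue is computed for $SLE_6$ and transferred to Brownian motion by universality, and only the rate of decay survives the transfer. Here we use the later description \cite{LSWr} of the boundary of a pack as an $SLE(8/3,\rho)$, and construct an exact martingale. Products such as $\Pi$ are known to give local martingales \cite{SW,K}. Integration over the screening charges $2$ and $-3$ is due to Dotsenko and Fateev \cite{DF} and was brought to $SLE$ by Dub\'edat \cite{D}. Closed contours carrying several such charges occur in Felder's work \cite{F}.

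Two further ingredients are needed. First, the contours for $s$ and $\zeta$ have to cross. The pair in \eqref{S} compensates for the crossing, and the identity which shows this (Lemma~\ref{jump}) also gives the terminal value of the martingale. Second, the integrand is complex, so uniform integrability is not evident. We prove boundedness only for large $w_2$, where crude estimates suffice, and then continue analytically in $w_2$.

\section{Notations and terminology}\label{snot}

Write $f\asymp g$ if $f/g$ lies between two positive constants. Domains will be simply connected subsets of $\HH$ that agree with $\HH$ near the marked points under consideration. If $\varphi$ maps $D$ conformally onto $\HH$, put
$$H_D(x,y):=\varphi'(x)\varphi'(y)/(\varphi(x)-\varphi(y))^2 .$$

We use the following facts from \cite[Sections 4 and 8]{LSWr}. Given $w>0$ and one of the two boundary arcs of $D$ between $x$ and $y$, there is a random closed set $K$ attached to this arc, the \emph{one-sided restriction sample} of exponent $w$. Its law is characterized as follows. If $D'$ is obtained from $D$ by removing a hull along the other arc, away from $x$ and $y$, then $K$ avoids this hull with probability $(H_{D'}(x,y)/H_D(x,y))^w$. Conditionally on this event, $K$ is a sample in $D'$. For integer $w$, $K$ is the one-sided filling of $w$ independent excursions.

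Let $K_j$ be a sample of exponent $w_j$ attached to the outer arc, from $y_j$ to $x_j$, and let $K_j'$ be one attached to the inner arc. Define $Z^D_{j+1,j}:=1$ and, for $i\le j$,
\begin{equation}\label{rec}
Z^D_{i,j}:=H_D(x_i,y_i)^{w_i}\,\E\bigl[Z^{D\setminus K_i}_{i+1,j}\bigr],
\qquad p:=Z_{1,k}^{\HH}\prod_{j=1}^k(y_j-x_j)^{2w_j},
\end{equation}
where $K_i$ is sampled in $D$. For packs of excursions, or for two-sided restriction samples, conditioning on the first pack shows inductively that $p$ is the probability of non-intersection.

\begin{lemma}\label{basic}
(i) $p$ is invariant under conformal and anticonformal automorphisms of $\HH$, including those that exchange $x$ with $y$ or reverse the order of nesting.

(ii) $Z_{2,k}^{\HH\setminus K_1}\le Z_{2,k}^{\HH}$.

(iii) $p$ is a real-analytic function of $w_2\in(0,\infty)$.
\end{lemma}

\begin{proof}
We first show that the recursion can also be run from the inside:
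\begin{equation}\label{rec2}
Z^D_{i,j}=H_D(x_j,y_j)^{w_j}\,\E\bigl[Z^{D\setminus K'_j}_{i,j-1}\bigr].
\end{equation}
This is trivial for $i=j$. For $i<j$, induction on $j-i$ and the restriction property show that both sides equal
$$H_D(x_i,y_i)^{w_i}H_D(x_j,y_j)^{w_j}\,
\E\Bigl[1_{\{K_i\cap K_j'=\emptyset\}}Z_{i+1,j-1}^{D\setminus(K_i\cup K_j')}\Bigr],$$
with $K_i$ and $K'_j$ independent samples in $D$.

Now (i) follows from \eqref{rec}, \eqref{rec2} and the characterization of the samples. By \eqref{rec2}, restriction and induction on $j-i$, removing a hull along the outer arc decreases $Z_{i,j}^D$, which gives (ii). For (iii), remove the packs $k,\dots,3$ by \eqref{rec2} and the first pack by \eqref{rec}. This gives $Z^\HH_{1,k}=\int H_D(x_2,y_2)^{w_2}\,d\nu(D)$ for a finite measure $\nu$ that does not depend on $w_2$, and $0<H_D\le H_\HH$.
\end{proof}

Suppose now that $x_1=0$ and $y_1=\infty$. By \cite[Theorem 8.4]{LSWr}, the right boundary $\gamma$ of $K_1$ is an $SLE(8/3,\rho)$ with $\rho=4u_1/3-2$. That is, its Loewner maps satisfy $\partial_tg_t(z)=2/(g_t(z)-W_t)$, where $V_0=W_0=0$, $V_t\le W_t$,
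$$dW_t=\sqrt{8/3}\,dB_t+\frac{\rho\,dt}{W_t-V_t},\qquad dV_t=\frac{2\,dt}{V_t-W_t},$$
and $1/(W_t-V_t)$ is locally integrable. The curve $\gamma$ is continuous, tends to $\infty$ and avoids $(0,\infty)$ \cite{LSWr,MS}. We extend $g_t$ by reflection across $(0,\infty)$. With $\beta_t(z):=1/(g_t(z)-W_t)$,
\begin{equation}\label{loew}
\partial_t\log g_t'(z)=-2\beta_t(z)^2,\qquad
\partial_t\log\bigl(g_t(z)-g_t(z')\bigr)=-2\beta_t(z)\beta_t(z').
\end{equation}
Note that $\beta_t$ is positive and decreasing on $(0,\infty)$.

Apply the affine map that sends $g_t(x_2),g_t(y_2)$ to $0,1$, and let $f_t$, $v_t$, $\omega_t$ be the images of $g_t$, $V_t$, $W_t$. Thus $v_t\le\omega_t<0$. Let $\varphi$ map $\HH\setminus K_1$ onto $\HH$ and $x_2,y_2,\infty$ to $0,1,\infty$. If $t_n$ is the first time at which $|\gamma|=n$, then
\begin{equation}\label{limit}
f_{t_n}\to\varphi\quad\hbox{locally uniformly near }(0,\infty),\qquad \omega_{t_n}\to-\infty .
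\end{equation}
The first statement is Carath\'eodory's kernel theorem for the reflected domains. For the second, any path in $g_{t_n}^{-1}(\HH)$ from $[x_2,y_2]$ to the boundary arc on the left of the tip crosses the half-annulus $\{y_2<|z|<n\}$. Hence the extremal distance in $\HH$ between $[0,1]$ and $(-\infty,\omega_{t_n}]$ tends to infinity.

\section{Screening integrals}\label{sscr}

In this section, the charges at $x_1$ and $y_1$ may be replaced by any finite family of charges on $\R\setminus(x_1,y_1)$, and $x_1,y_1$ may be infinite, provided that the integrals in $s$ converge absolutely.

Fix $j$, freeze all charges other than the $j$-th cluster, and translate so that $0\in(x_k,y_k)$. Let $\cA$ be the ring domain swept out by the $j$-loops that avoid the loops of other indices. Let $\Pi_0$ be the product $\Pi$ for the frozen charges, and let $G(z):=\prod(z-z_a)^{q_a}$, the product again being over these charges. The ring $\cA$ surrounds the endpoints of $k-j$ packs and $k-j-1$ clusters, with total charge $-1$. Therefore $\theta(z):=(zG(z))^{1/3}$ has a single-valued holomorphic logarithm in $\cA$. Set
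$$\sigma(\zeta,\zeta'):=-\frac{(\zeta-\zeta')^2}{\zeta\zeta'}=2-\frac\zeta{\zeta'}-\frac{\zeta'}\zeta .$$
This is positive for distinct points of a circle centered at $0$. By deformation, on any symmetric loop around $0$ its powers have a continuous branch on $\{\zeta\ne\zeta'\}$ that is positive when the set $\{\zeta,\zeta'\}$ is invariant under conjugation.

Comparing exponents, we see that $\Pi/\Pi_0$ is given, for a pair and for a triple respectively, by
\begin{equation}\label{explicit}
-\frac{\theta(\zeta)^2\,\sigma(r_j,\zeta)^{-1/3}}{\theta(r_j)\,\zeta}
\qquad\hbox{and}\qquad
\frac{s\,\theta(\zeta)^2\theta(\zeta')^2\,\sigma(\zeta,\zeta')^{2/3}}{\theta(s)^3(s-\zeta)^2(s-\zeta')^2}.
\end{equation}
When the frozen clusters are symmetric, we take $\Pi_0>0$ and $\theta>0$ on $\cA\cap\R$. Both expressions are then positive for a symmetric $j$-th cluster. For other positions of the frozen clusters, $\Pi_0$ and $\theta$ are obtained by continuation. The expressions \eqref{explicit} are single-valued in the $j$-th cluster, and this holds for each $j$. Thus the branch of $\Pi$ prescribed in the introduction exists.

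For $\psi,\psi_1,\psi_2$ holomorphic in $\cA$ and $s\in\cA\cap(0,\infty)$, define
\begin{align*}
T\psi(s)&:=\oint\psi(\zeta)\,\sigma(s,\zeta)^{-1/3}\frac{d\zeta}{2\pi i\zeta},\\
Q^\pm(\psi_1,\psi_2)(s)&:=s^2\oint\!\oint
\frac{\psi_1(\zeta)\psi_2(\zeta')\,\sigma(\zeta,\zeta')^{2/3}}{(s-\zeta)^2(s-\zeta')^2}\,
\frac{d\zeta}{2\pi i}\,\frac{d\zeta'}{2\pi i}.
\end{align*}
The loop passes through $s$ for $T$, has $s$ inside for $Q^+$, and has $s$ outside for $Q^-$. Subject to this, the integrals do not depend on the loop. For $T$ this is Cauchy's theorem. For $Q^\pm$, the integrand is $C^1$ on the parameter torus, since $4/3>1$, and its derivative under a deformation of the loop is a divergence. With $A:=T(\theta^2)/\theta$ and $\phi^\pm(s):=Q^\pm(\theta^2,\theta^2)(s)/(s\,\theta(s)^3)$, we have
\begin{equation}\label{one}
\cS_j\Pi=\frac{\Pi_0}{\tau_0}\Bigl(A(r_j)-\frac14\int_{y_{j+1}}^{r_j}\phi^+(s)\,ds-\frac14\int_{r_j}^{y_j}\phi^-(s)\,ds\Bigr).
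\end{equation}

\begin{lemma}\label{jump}
$\phi^+-\phi^-=4A'$.
\end{lemma}

\begin{proof}
This is the case $\psi_1=\psi_2=\theta^2$ of the bilinear identity
\begin{equation}\label{bil}
(Q^+-Q^-)(\psi_1,\psi_2)=s\bigl(2\psi_1(T\psi_2)'-\psi_1'T\psi_2+2\psi_2(T\psi_1)'-\psi_2'T\psi_1\bigr).
\end{equation}
Both sides are continuous under locally uniform convergence of $\psi_1,\psi_2$ (for $(T\psi)'$, substitute $s\zeta$ for $\zeta$). By Runge's theorem we may therefore take $\psi_1=\zeta^m$ and $\psi_2=\zeta^n$ with $m,n\in\mathbb Z$, and use circles centered at $0$.

The Fourier coefficients of $|2\sin(\alpha/2)|^{-2/3}$ are given by Cauchy's beta integral:
$$\tau_l=\tau_{-l}=\frac{(-1)^l\,\Gamma(1/3)}{\Gamma(2/3+l)\Gamma(2/3-l)},\qquad (3l+2)\tau_{l+1}=(3l+1)\tau_l .$$
So $T\zeta^n=\tau_ns^n$, and the right side of \eqref{bil} is $s^{m+n}$ times
\begin{equation}\label{rhs}
(2n-m)\tau_n+(2m-n)\tau_m .
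\end{equation}
The Fourier coefficients of $\sigma^{2/3}=\sigma\cdot\sigma^{-1/3}$ are $2\tau_l-\tau_{l-1}-\tau_{l+1}$. Taking residues, the left side of \eqref{bil} is $s^{m+n}$ times
\begin{equation}\label{lhs}
\sum_l(2\tau_l-\tau_{l-1}-\tau_{l+1})\bigl[(m+l)_+(n-l)_+-(-m-l)_+(l-n)_+\bigr].
\end{equation}
Both \eqref{rhs} and \eqref{lhs} vanish if $m+n=0$, and both change sign under $(m,n)\mapsto(-m,-n)$. So assume $m+n\ge1$. Summation by parts turns \eqref{lhs} into
$$2\sum_{-m<l<n}\tau_l-(m+n-1)(\tau_m+\tau_n).$$
Since $2\tau_l=(3l+2)\tau_{l+1}-(3l-1)\tau_l$, the first term telescopes to $(3n-1)\tau_n+(3m-1)\tau_m$. This gives \eqref{rhs}.
\end{proof}

\begin{lemma}\label{props}
(i) $\cS_1\cdots\cS_{k-1}\Pi$ does not depend on the loops or on the $r_j$.

(ii) If $x_1=-\infty$, $y_1=\infty$, and no frozen charge lies outside the $1$-loops, then $\cS_1\Pi=\Pi_0$.

(iii) The right side of \eqref{formula} is invariant under M\"obius automorphisms $\mu$ of $\HH$ with pole outside $[x_1,y_1]$. One may also send $y_1$ to $\infty$, omitting all factors that contain $y_1$.
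\end{lemma}

\begin{proof}
By Lemma~\ref{jump}, the derivative of \eqref{one} in $r_j$ vanishes. Changing one cluster at a time gives (i).

In (ii), $\theta$ is holomorphic at $\infty$ and $\theta(\infty)=1$. Expanding the loop to infinity gives $\phi^+=0$. Hence $\phi^-=-4A'$, and the bracket in \eqref{one} equals $\lim_{s\to\infty}A(s)=\tau_0$.

For a configuration of total charge $-1$, the identity $(\mu(z)-\mu(z'))^2=\mu'(z)\mu'(z')(z-z')^2$ gives
\begin{equation}\label{mob}
\Pi(\mu\z)\prod_a\mu'(z_a)^{h(q_a)}=\Pi(\z).
\end{equation}
Since $h(2)=h(-3)=1$ and $h(-1)=0$, the factors belonging to the clusters are exactly the Jacobians in \eqref{S}. This proves the first part of (iii). For the second, let the pole tend to $y_1$ in \eqref{mob} before integrating. The other charges add up to $u_1$, so the factors of $\Pi(\mu\z)$ containing $\mu(y_1)$ are together asymptotic to $\mu(y_1)^{-2w_1}$, which cancels the factor $j=1$ in \eqref{formula}.
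\end{proof}

\section{The martingale argument}

Let $x_1=0$ and $y_1=\infty$. From now on, $\z$ consists of all the clusters and the charges at $x_j,y_j$ for $j\ge2$. Its total charge is $0$. Let $\z'$ be $\z$ without the first cluster; its total charge is $-1$. For $v\le\omega<x_2$, set
\begin{align*}
F(z)=F_{v,\omega}(z)&:=(z-\omega)^{3/2}(z-v)^{u_1-3/2},\\
N(v,\omega;x,y)&:=\cS_1\cdots\cS_{k-1}\Bigl[\Pi(\z)\prod_aF(z_a)^{q_a/3}\Bigr].
\end{align*}
Here powers of $z-\omega$ and $z-v$ are principal, and the $1$-loops cross $\R$ in $(\omega,x_2)$. The integrand is $O(s^{-3-u_1})$ as $s\to\infty$. Define
\begin{equation}\label{M}
M_t:=\prod_{j\ge2}\bigl(g_t'(x_j)g_t'(y_j)\bigr)^{w_j}\,N\bigl(V_t,W_t;g_t(x),g_t(y)\bigr).
\end{equation}
Since $\sum q_a=0$, we have $\sum h(q_a)+\sum_{a<b}q_aq_b/3=0$. Hence $g_t,V_t,W_t$ may be replaced by $f_t,v_t,\omega_t$ in \eqref{M}, and $F$ may be multiplied by a positive constant. By Lemma~\ref{props}(iii), Theorem~\ref{main} amounts to the identity $M_0=\E[Z_{2,k}^{\HH\setminus K_1}]$.

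\begin{lemma}\label{loc}
$M$ is a local martingale.
\end{lemma}

\begin{proof}
For large $n$, let $T_n$ be the minimum of $t_n$ and the first time at which $\gamma$ is within distance $1/n$ of $[x_2,\infty)$. Then $T_n\to\infty$. Choose all loops within distance $1/(2n)$ of $[x_2,y_2]$. For $t\le T_n$, their images under $g_t$ can be used in \eqref{M}. Changing variables gives $M_t=\cS_1\cdots\cS_{k-1}\,m_t$, where
$$m_t:=\Pi(g_t\z)\prod_a g_t'(z_a)^{h(q_a)}F_{V_t,W_t}\bigl(g_t(z_a)\bigr)^{q_a/3}.$$
Write $\beta_a=\beta_t(z_a)$. It\^o's formula gives
\begin{align*}
d\log(g_t(z_a)-W_t)&=\Bigl(\frac23\beta_a^2-\frac{\rho\beta_a}{W_t-V_t}\Bigr)dt-\sqrt{8/3}\,\beta_a\,dB_t,\\
d\log(g_t(z_a)-V_t)&=\frac{2\beta_a}{W_t-V_t}\,dt .
\end{align*}
These enter $d\log m_t$ with coefficients $q_a/2$ and $q_a\rho/4$, so the terms containing $\rho$ cancel. Using \eqref{loew} and $q/3-2h(q)=-q^2/3$, we get
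$$d\log m_t=-\sqrt{2/3}\,\Bigl(\sum_aq_a\beta_a\Bigr)dB_t-\frac13\Bigl(\sum_aq_a\beta_a\Bigr)^2dt .$$
Thus $m_t$ is a local martingale. By Koebe's distortion theorem, $|m_t/m_0|$ is bounded by a deterministic constant, uniformly in $\z$ and $t\le T_n$. Since $m_0$ is absolutely integrable, Fubini's theorem shows that $M_{t\wedge T_n}$ is a martingale.
\end{proof}

\begin{lemma}\label{bdd}
Fix the $u_j$, $j\ne2$. If $u_2$ is large enough, then $M$ is bounded.
\end{lemma}

\begin{proof}
The constants $c>0$ and those implicit in $O(\cdot)$ and $\asymp$ may depend on the weights and the initial points, but not on $t$ or $\gamma$. Fix $t$, work with $f=f_t$, $v=v_t$, $\omega=\omega_t$, and normalize $F$ by $F(1)=1$. The charges $u_2$ and $-1-u_2$ are now at $0$ and $1$. We have
\begin{equation}\label{split}
M_t=\prod_{j\ge2}\bigl(f'(x_j)f'(y_j)\bigr)^{w_j}\,\cS_2\cdots\cS_{k-1}\bigl[\Pi(\z')J(\z')\bigr],
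\end{equation}
where $J(\z'):=\cS_1\bigl[\Pi(\z)\prod_aF(z_a)^{q_a/3}\bigr]/\Pi(\z')$. Let $\Delta$ be the closed disk with diameter $[0,b]$, where $b:=(1+f_0(y_3))/2<1$, or $b:=1/2$ if $k=2$.

\smallskip
\emph{Step 1. For large $u_2$, we have $J(\z')=O(1)$, provided that $\z'$ lies in $\Delta\cup[0,1]$ and its positive charges lie in $\Delta$.}

Let $d:=\min\{1,|\omega|\}/2$ and $r_1:=2$. As $1$-loops, take the boundaries of the sets
$$\{|\zeta|<\lambda\}\setminus\{|\zeta|\ge d,\ |\arg\zeta|\ge3\pi/4\},\qquad\lambda=3/2,\,2,\,3,$$
with slightly rounded corners. They have bounded length, and $|\zeta-z|\asymp|\zeta|+|z|$ for $\zeta$ on these loops and $z\in\Delta\cup[0,1]\cup(-\infty,\omega]$.

On $[0,\infty)$ we have $F'(z)/F(z)\ge u_1/(z-v)$, so $F$ is increasing there. On $\Delta\cup[0,1]$ and on the loops, $|F(z)|\asymp F(|z|)$, and therefore $cF(0)\le|F(z)|\le O(1)$. Let $a_0$ bound the sum of the absolute values of the negative charges of $\z'$, excluding the charge at $1$. It can be chosen independently of $u_2$. If $u_2\ge a_0$, then, with $G(z)=\prod_{\z'}(z-z_a)^{q_a}$,
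$$\prod_{\z'}|F(z_a)|^{q_a/3}=O\bigl(F(0)^{(u_2-a_0)/3}\bigr)=O(1),\qquad
|G(\zeta)|=O\bigl(|\zeta|^{u_2-a_0}\bigr)=O(1).$$
For $s\ge1$, we have $F(s)\ge1$. Also $|G(s)|^{-1}=O(s)$, since the positive charges are in $\Delta$ and the total charge is $-1$. Finally, $|s-\zeta|\ge cs$ on $L_1(s)$. The two integrands defining $J$ are thus $O(|\zeta-2|^{-2/3})$ and $O(s^{-3})$, which proves the claim.

\smallskip
\emph{Step 2. The remaining integrals.}

By \eqref{loew},
$$R:=(y_2-x_2)^2f'(x_2)f'(y_2)=\exp\Bigl(-2\int_0^t\bigl(\beta(x_2)-\beta(y_2)\bigr)^2\Bigr)\le1 .$$
For $k=2$ this finishes the proof, so let $k\ge3$. Put $\ell(z):=\log(z/(1-z))$. For $z\in(x_2,y_2)$, \eqref{loew} gives
$$\ell(f(z))-\ell(f_0(z))=-2\int_0^t\beta(z)\bigl(\beta(x_2)-\beta(y_2)\bigr).$$
This is nonpositive and nondecreasing in $z$, and its total variation is $\log(1/R)$.

Let $\mu$ be the M\"obius map that fixes $0$ and $1$ and sends $f(y_3)$ to $f_0(y_3)$, and put $\hat f:=\mu\circ f$. In the coordinate $\ell$, $\mu$ is a translation to the right, so $\mu^{-1}(\Delta)\subset\Delta$. On $(x_2,y_3]$, the function $\ell\circ\hat f-\ell\circ f_0$ is nondecreasing with values in $[\log R,0]$. Consequently, the points $\hat f(x_j),\hat f(y_j)$, $j\ge2$, are at mutual distances at least $cR$. For these points and $j\ge2$, choose the $r_j$ and circular $j$-loops inside $\Delta$, in such a way that the loops are at distance at least $cR$ from the marked points, and $L_j^\pm$ is at distance at least $cR$ from $r_j$.

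By \eqref{mob}, formula \eqref{split} holds with $\hat f$ in place of $f$ and $J\circ\mu^{-1}$ in place of $J$. Step 1 gives $J\circ\mu^{-1}=O(1)$ on the new contours. By monotonicity of $H_D$ in $D$, $\hat f'(x_j)\hat f'(y_j)=O(1)$ for all $j$, and for $j=2$ this product is $O(R)$.

It remains to bound $\Pi(\z')$. The factor joining $0$ and $1$ equals $1$, and factors with positive exponents have modulus at most $1$. The factors $|\zeta-r_j|^{-2/3}$ within pairs have bounded integrals. Every other factor involves two points at distance at least $cR$, and its exponent is affine in $u_2$. Hence
$$|M_t|=O\bigl(R^{\,w_2-a_1(1+u_2)}\bigr)$$
with $a_1$ independent of $u_2$. Since $w_2=u_2(1+u_2)/6$, it suffices to take $u_2\ge\max\{a_0,6a_1\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We use induction on $k$. For $k=1$, both sides of \eqref{formula} equal $1$. Let $k\ge2$, and suppose first that $u_2$ is large. Lemmas~\ref{loc} and~\ref{bdd} give $M_0=\E[M_{t_n}]$.

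Write $M_{t_n}$ in terms of $f_{t_n}$, with $F(1)=1$. By \eqref{limit}, the marked points converge to distinct limits, so the same loops can be used for all large $n$. Moreover, $F\to1$ locally uniformly, and $F\ge1$ on $[1,\infty)$. By dominated convergence,
$$M_{t_n}\to\prod_{j\ge2}\bigl(\varphi'(x_j)\varphi'(y_j)\bigr)^{w_j}\,\cS_1\cdots\cS_{k-1}\Pi(\z),$$
where the marked points on the right are $\varphi(x_j),\varphi(y_j)$. Lemma~\ref{props}(ii) replaces $\cS_1\Pi(\z)$ by $\Pi(\z')$. By the induction hypothesis, the limit is then $Z_{2,k}^{\HH\setminus K_1}$. Since $M$ is bounded, \eqref{formula} follows for large $u_2$.

The right side of \eqref{formula} depends on $u_2$ only through the factors
\begin{equation}\label{dep}
\Bigl(\frac{z_a-x_2}{z_a-y_2}\Bigr)^{u_2q_a/3},\qquad z_a\ne x_2,y_2 .
\end{equation}
The logarithms of these ratios are bounded on the contours, except when a variable $s$ approaches $y_2$. There the integrand contains $|s-y_2|^{1+u_2}$. So the right side is holomorphic in $\{\operatorname{Re}u_2>0\}$. The left side is real-analytic in $u_2>0$ by Lemma~\ref{basic}(iii). The two sides therefore agree for all $u_2>0$.
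\end{proof}

\section{The leading constant}

Define $\Theta(x,y):=p(x,y)\big/\prod_{i<j}\chi_{ij}^{u_iu_j/3}$. It has the invariances of Lemma~\ref{basic}(i).

\begin{lemma}\label{lip}
Fix $y$ and a compact interval $I\subset(-\infty,y_k)$. Then $\Theta$ extends to a Lipschitz function on $\{x\in I^k:x_1\le\dots\le x_k\}$. Its value at $x_1=\dots=x_k$ is a number $C(u_1,\dots,u_k)$ that depends only on the weights, and $C(u_1,\dots,u_k)=C(u_k,\dots,u_1)$.
\end{lemma}

\begin{proof}
In \eqref{formula}, take as $j$-loops circles with fixed right crossing points and with left crossing point $(x_j+x_{j+1})/2$. Parametrize each of them by the angle $\alpha\in(-\pi,\pi)$ measured from the left crossing point. The factors $(x_j-x_i)^{u_iu_j/3}$ cancel in $\Theta$. The factor $(\zeta-r_j)^{-2/3}$ of a pair is a smooth function of $x$ times a function of $\alpha$ with integrable singularities at $\pm\pi$.

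All other factors are bounded. So are their $x$-derivatives, except possibly those of $(\zeta-x_i)^{2u_i/3}$. Since $|\zeta-x_i|\ge c|\alpha|$, these are $O(1+|\alpha|^{2u_i/3-1})$, which is integrable. Thus $\Theta$ has a bounded gradient on the convex set $\{x\in I^k:x_1<\dots<x_k\}$, and the extension exists.

Let $(a_j)$ and $(b_j)$ be increasing sequences of positive numbers. The map $z\mapsto\epsilon/\overline z$ shows that
$$\Theta\bigl((\epsilon a_j),(1/b_j)\bigr)=\Theta\bigl((\epsilon b_j),(1/a_j)\bigr).$$
As $\epsilon\to0$, this becomes $\Theta(0,(1/b_j))=\Theta(0,(1/a_j))$. Together with translation invariance, it shows that the diagonal value is constant. An inversion centered in $(x_k,y_k)$ reverses the order of the packs and gives the last claim.
\end{proof}

\begin{lemma}\label{prod}
Let $k\ge3$ and $u:=u_2+\dots+u_k$. If $C(u_2,\dots,u_k)\ne0$, then
$$C(u_1,\dots,u_k)=C(u_1,u)\,C(u_2,\dots,u_k).$$
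\end{lemma}

\begin{proof}
Let $x_1=0$, $y_1=\infty$, $D:=\HH\setminus K_1$ and $R(x,y):=H_D(x,y)/H_\HH(x,y)$. Put $\delta_j:=\beta_t(x_j)-\beta_t(y_j)$. By \eqref{loew} and \eqref{limit}, for $2\le i<j$ the map $\varphi$ multiplies $\chi_{ij}$ by $\exp(-2\int_0^\infty\delta_i\delta_j\,dt)$. Similarly, $R(x_j,y_j)=\exp(-2\int_0^\infty\delta_j^2\,dt)$. We have $0<\delta_k\le\delta_j\le\delta_2$ and $\sum_{j\ge2}w_j+\sum_{2\le i<j}u_iu_j/3=h(u)$. Writing $\widehat\Theta$ and $\hat p$ for the functions associated with the packs $2,\dots,k$, we get
$$R(x_2,y_2)^{h(u)}\le\frac{Z_{2,k}^D}{Z^\HH_{2,k}}\cdot
\frac{\widehat\Theta(x,y)}{\widehat\Theta(\varphi(x),\varphi(y))}\le R(x_k,y_k)^{h(u)} .$$
The first ratio has expectation $p/\hat p$, and it is at most $1$ by Lemma~\ref{basic}(ii). Let $x_2,\dots,x_k\to\epsilon\in(0,y_k)$. The second ratio tends to $1$ by Lemma~\ref{lip}. Fatou's lemma, applied in both directions, gives
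$$\E\bigl[R(\epsilon,y_2)^{h(u)}\bigr]\le
\frac{\Theta((0,\epsilon,\dots,\epsilon),y)}{C(u_2,\dots,u_k)}\prod_{j\ge2}\Bigl(\frac\epsilon{y_j}\Bigr)^{u_1u_j/3}
\le\E\bigl[R(\epsilon,y_k)^{h(u)}\bigr].$$
The outer terms are the values of $p$ for two packs of weights $w_1$ and $h(u)$, with cross-ratios $\epsilon/y_2$ and $\epsilon/y_k$. Divide by $\epsilon^{u_1u/3}$, let $\epsilon\to0$, and then let $y_2,\dots,y_k\to1$.
\end{proof}

We also need the known hypergeometric case \cite{KL,Wu}. If $k=2$, $u_1=3/2$, $u_2=u$ and $\chi=\chi_{12}$, then
\begin{equation}\label{hyp}
p=P(\chi)/P(1),\qquad P(\chi):=\chi^{u/2}\,{}_2F_1(u,-1/2;u+3/2;\chi).
\end{equation}
To check this, note that $\rho=0$ and that $P$ solves $(1-\chi)(2\vartheta^2-3w_2)P+(1+\chi)\vartheta P=0$, where $\vartheta=\chi\,\partial_\chi$. By It\^o's formula, $(f_t'(x_2)f_t'(y_2))^{w_2}P(\omega_t/(\omega_t-1))$ is a bounded martingale, and \eqref{limit} gives \eqref{hyp}. Gauss's formula for $P(1)$ yields
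\begin{equation}\label{special}
C(3/2,u)=\frac{\Gamma(3/2)\,\Gamma(u+2)}{\Gamma(u+3/2)}=\frac{\Lambda(u+3/2)}{\Lambda(u)\Lambda(3/2)} .
\end{equation}
The remaining values are found from a shift relation, a strategy also used in \cite{AHS}.

\begin{proof}[Proof of Theorem \ref{asym}]
Put $C_*(a,b):=\Lambda(a+b)/(\Lambda(a)\Lambda(b))$. By Lemmas~\ref{lip} and~\ref{prod} and induction on $k$, it is enough to show that $C(a,b)=C_*(a,b)$ for $a,b>0$. Fix $a$.

Use \eqref{formula} with $k=2$, $(u_1,u_2)=(a,b)$, $(x_1,x_2,y_2,y_1)=(0,\chi,1,\infty)$, and circles as in Lemma~\ref{lip}. The parameter $b$ enters $\Theta$ only through the factors \eqref{dep} of the cluster. The ratio $(z-\chi)/(z-1)$ is positive at $z=s$ and $z=r_1$. On the loops it is bounded and has positive real part, since they surround the disk with diameter $[\chi,1]$. There are at most two points on the loops, each with exponent $2b/3$. Hence $\Theta$ is holomorphic in $\{\operatorname{Re}b>0\}$, and
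$$\Theta=O\bigl(e^{2\pi|\operatorname{Im}b|/3}\bigr)$$
uniformly for $\chi\le1/2$ and $\operatorname{Re}b$ in compact subsets of $(0,\infty)$. Let $\chi\to0$. By Vitali's theorem, $C(a,\cdot)$ extends holomorphically to $\{\operatorname{Re}b>0\}$ and satisfies the same bound.

For real $b$ near $3/2$, we have $C(b,a)=C(a,b)\ne0$ by \eqref{special}. Applying Lemma~\ref{prod} to both sides of $C(a,b,3/2)=C(3/2,b,a)$ gives
$$C(a,b+3/2)\,C(3/2,b)=C(3/2,a+b)\,C(a,b).$$
The function $C_*$ satisfies the same relation, and it agrees with $C$ when one argument is $3/2$. By analytic continuation, $C(a,b)/C_*(a,b)$ has period $3/2$ in $b$, and so it extends to an entire periodic function.

By Stirling's formula, this quotient is $O(e^{\pi|\operatorname{Im}b|})$. Since $\pi<4\pi/3$, the coefficient of $e^{4\pi inb/3}$ in its Fourier series vanishes for every $n\ne0$. The quotient is therefore constant, and by \eqref{special} its value at $b=3/2$ is $1$.
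\end{proof}

\end{document}
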